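\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\N}{\mathbb{N}}
\newcommand{\NN}{{{}^{\N}\N}}
\newcommand{\Cantor}{{{}^{\N}\{0,1\}}}
\newcommand{\roth}{P_\infty(\N)}
\newcommand{\Tau}{\mathrm{T}}
\newcommand{\Op}{\mathcal{O}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\BG}{\B_\Gamma}
\newcommand{\BT}{\B_\Tau}
\newcommand{\BO}{\B_\Omega}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\fV}{\mathfrak{V}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\sone}{\mathsf{S}_1}
\newcommand{\sfin}{\mathsf{S}_{fin}}
\newcommand{\ufin}{\mathsf{U}_{fin}}
\newcommand{\sbst}{\subseteq}
\newcommand{\as}{\subseteq^*}
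\newcommand{\sm}{\setminus}
\newcommand{\rest}{{\restriction}}
\newcommand{\cat}{{}^\frown}
\newcommand{\eps}{\varepsilon}
\newcommand{\FU}{\operatorname{FU}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\title[The topological Minimal Tower problems]{The topological Minimal Tower problems are independent of ZFC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tsaban proved that, under the Continuum Hypothesis, $\sone(\Tau,\Gamma)$ is
strictly weaker than the Gerlits--Nagy $\gamma$-property. We obtain a stronger
separation from the existence of a Sierpi\'nski set. We then show that no
separation is provable in ZFC: consistently, every set of reals satisfying
$\sone(\Tau,\Gamma)$ is countable.

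The assertion that $\binom{\Omega}{\Tau}$ is the $\gamma$-property is also
independent of ZFC, whereas $\sone(\Omega,\Tau)$ is provably the
$\gamma$-property. Together with further results, this determines all
implications in the diagram of selection principles with $\tau$-covers
in the Borel case, and all but two in the open case.
\end{abstract}

\keywords{$\gamma$-set, $\tau$-cover, tower, selection principles,
Sierpi\'nski set, Borel's Conjecture}
\subjclass{03E35, 03E17, 54D20}

\maketitle

\section{Introduction}

\subsection{Selection principles}
A \emph{set of reals} is a subspace of the Cantor space $\Cantor$, which we
identify with $P(\N)$. The subspace of infinite sets is $\roth$.
A natural number is identified with the set of its predecessors, and $\as$
and $=^*$ denote inclusion and equality modulo finite sets.

Covers of a set of reals $X$ are countable and consist of \emph{proper} subsets
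of $X$. For collections of covers $\fU$ and $\fV$, consider the following
properties.
\begin{description}
\item[$\binom{\fU}{\fV}$] Each member of $\fU$ contains a member of $\fV$.
\item[$\sone(\fU,\fV)$] Given $\cU_n\in\fU$, $n\in\N$, there are $U_n\in\cU_n$
with $\{U_n:n\in\N\}\in\fV$.
\item[$\sfin(\fU,\fV)$] Given $\cU_n\in\fU$, there are finite, possibly empty,
$\cF_n\sbst\cU_n$ with $\bigcup_n\cF_n\in\fV$.
\item[$\ufin(\fU,\fV)$] Given $\cU_n\in\fU$ without finite subcovers, there are
finite, possibly empty, $\cF_n\sbst\cU_n$ with $\{\bigcup\cF_n:n\in\N\}\in\fV$.
\end{description}
A cover is an \emph{$\omega$-cover} if every finite subset of $X$ lies in one of
its members. It is a \emph{$\gamma$-cover} if it is infinite and every point is
missed by only finitely many members.

\subsection{$\tau$-covers}
For a countable indexed family $(U_i)_{i\in I}$ of subsets of $X$, put
$h(x)=\{i\in I:x\in U_i\}$. We call the family a \emph{$\tau$-sequence} if the
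sets $h(x)$, $x\in X$, are infinite and linearly quasiordered by $\as$.
A cover is a \emph{$\tau$-cover} if its bijective enumerations are
$\tau$-sequences.

Repetitions cause no difficulty. If a $\tau$-sequence consists of proper
subsets of $X$, then its terms form an $\omega$-cover, and hence a $\tau$-cover.
This cover contains a $\gamma$-cover exactly when the sets $h(x)$ have a
pseudo-intersection.

We write $\Op,\Omega,\Tau,\Gamma$ for the collections of open covers,
$\omega$-covers, $\tau$-covers and $\gamma$-covers, and $\B,\BO,\BT,\BG$ for
their Borel counterparts. Thus $\sone(\Omega,\Gamma)$ is the $\gamma$-property,
and $\sone(\Op,\Op)$, $\ufin(\Op,\Gamma)$ and $\sfin(\Op,\Op)$ are the properties
of Rothberger, Hurewicz and Menger. A property is identified with the class of
sets satisfying it.

\subsection{The Minimal Tower problem}
The least cardinality of a set failing $\sone(\Omega,\Gamma)$ is $\fp$, and for
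$\sone(\Tau,\Gamma)$ it is $\ft$ \cite{coc2,tautau}. Malliaris and Shelah
\cite{MS} proved that $\fp=\ft$. Their theorem does not decide the topological
forms of the problem, which ask whether the inclusions
$$\sone(\Omega,\Gamma)\sbst\sone(\Tau,\Gamma)
\qquad\text{and}\qquad
\binom{\Omega}{\Gamma}\sbst\binom{\Omega}{\Tau}$$
are equalities.

The main theorem of Tsaban's paper \cite{tautau} shows that the first inclusion
is proper under the Continuum Hypothesis (CH), for open as well as Borel covers.
The example is a union of two sets satisfying $\sone(\BO,\BG)$, and so it has
Rothberger's property. The second inclusion is singled out in \cite{OPiT} as the
principal problem on $\tau$-covers. Van der Zypen \cite{vdZ} observed that it is
proper if non-$T_1$ spaces and uncountable covers are allowed, which leaves the
problem for sets of reals untouched. We prove the following.

\begin{thm}\label{main}
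\mbox{}
\begin{enumerate}
\item If there is a Sierpi\'nski set, then some set satisfying
$\sone(\BT,\BG)$ does not even satisfy $\sone(\Op,\Op)$.
\item It is consistent that all sets satisfying $\sone(\Tau,\Gamma)$ are
countable.
\item If $\fp=\fc$, then some set satisfying $\binom{\BO}{\BT}$ does not even
satisfy $\ufin(\Op,\Gamma)$.
\item Borel's Conjecture implies that all sets satisfying
$\binom{\Omega}{\Tau}$ are countable.
\end{enumerate}
Consequently, each of the equalities $\sone(\Omega,\Gamma)=\sone(\Tau,\Gamma)$
and $\binom{\Omega}{\Gamma}=\binom{\Omega}{\Tau}$ is independent of ZFC, and so
are their Borel versions.
\end{thm}

It is also asked in \cite{tautau} which implications hold among the $22$
properties in the Scheepers diagram extended by $\tau$-covers. Mildenberger,
Shelah and Tsaban \cite{MST} ruled out many implications by computing critical
cardinalities. Peng \cite{Peng} later completed the part of the diagram that does
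not involve $\tau$-covers. We answer the question in full for Borel covers. For
open covers we settle all implications but two
(Theorem \ref{classification} and Problem \ref{last}).

\subsection{Known results}
We will use the following facts.
\begin{enumerate}
\item[(F1)] $\sone(\Omega,\Gamma)=\binom{\Omega}{\Gamma}$ and
$\sone(\Tau,\Gamma)=\binom{\Tau}{\Gamma}\cap\sone(\Gamma,\Gamma)$, and likewise
for Borel covers \cite{GN,CBC,tautau}.
\item[(F2)] $\binom{\Tau}{\Gamma}$, $\sone(\Gamma,\Gamma)$ and their Borel
versions are preserved by countable unions \cite{tautau,wqn,CBC}.
\item[(F3)] $X$ satisfies $\sone(\BG,\BG)$ if, and only if, all Borel images of
$X$ in $\NN$ are bounded with respect to eventual dominance $\le^*$.
Sierpi\'nski sets have this property \cite{CBC}. Subsets of $\NN$ satisfying
$\ufin(\Op,\Gamma)$ are bounded \cite{coc2}.
\end{enumerate}
Countable sets have all properties discussed here. An infinite subset of a
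$\gamma$-cover is a $\gamma$-cover, so countably many $\gamma$-covers can always
be shrunk to pairwise disjoint ones.

\medskip

Section \ref{zfc} contains the results provable in ZFC, from which
Theorem \ref{main}(4) follows. Section \ref{forcing} proves
Theorem \ref{main}(2). Section \ref{special} contains three constructions, two
of which give the remaining parts of Theorem \ref{main}. The classification is in
Section \ref{diagram}.

\section{Equivalences and implications}\label{zfc}

The results of this section hold for Borel covers too, with the same proofs.

\subsection{Selecting one set from each cover}

\begin{lem}\label{split}
Let $\cP$ be $\binom{\Tau}{\Gamma}$ or $\sone(\Gamma,\Gamma)$. If $X\notin\cP$,
then there are pairwise disjoint clopen sets $C_k\sbst X$, $k\in\N$, such that
neither $C_k$ nor $X\sm C_k$ satisfies $\cP$.
\end{lem}
\begin{proof}
Let $L$ be the set of points having no clopen neighborhood in $\cP$. Then
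$X\sm L$ is a countable union of members of $\cP$, so $L$ is infinite by (F2).
Take pairwise disjoint clopen sets $C_k$, each meeting $L$.
\end{proof}

The second equality below is shown in \cite{MST} to be equivalent to the
preservation of $\sone(\Tau,\Tau)$ under finite unions. We apply the two-sided
covers used there to two halves of a single space. The third equality answers
Scheepers' question whether $\sone(\Omega,\Tau)$ implies the Hurewicz property
\cite{OPiT}.

\begin{thm}\label{collapse}
The following equivalences hold:
\begin{enumerate}
\item $\sone(\Gamma,\Tau)=\sone(\Gamma,\Gamma)$;
\item $\sone(\Tau,\Tau)=\sone(\Tau,\Gamma)$;
\item $\sone(\Omega,\Tau)=\sone(\Omega,\Gamma)$.
\end{enumerate}
\end{thm}
\begin{proof}
Assume that $X\notin\cP$, with $\cP$ as in Lemma \ref{split}. Partition $X$ into
clopen sets $X_0,X_1\notin\cP$. For $i=0,1$ there are covers $\cU^i_n$ of $X_i$,
$n\in\N$, such that every choice of one member from each gives an infinite family
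which is not a $\gamma$-cover of $X_i$. If $\cP=\sone(\Gamma,\Gamma)$, take
pairwise disjoint $\gamma$-covers witnessing the failure of $\cP$. If
$\cP=\binom{\Tau}{\Gamma}$, take a $\tau$-cover with no $\gamma$-subcover, and
obtain $\cU^i_n$ by removing its first $n$ members.

The families $\{U\cup X_{1-i}:U\in\cU^i_n\}$, for $i=0,1$ and $n\in\N$, are
$\gamma$-covers of $X$ in the first case and $\tau$-covers in the second. Choose
one member from each. For each $i$, some $x_i\in X_i$ is missed by infinitely many
chosen sets, and all of these contain $X_{1-i}$. The points $x_0,x_1$ show that
the chosen sets do not form a $\tau$-cover.

This proves (1), and shows that $\sone(\Tau,\Tau)\sbst\binom{\Tau}{\Gamma}$. Now
(2) follows from (1) and (F1). Finally, $\sone(\Omega,\Tau)\sbst
\binom{\Omega}{\Tau}\cap\binom{\Tau}{\Gamma}\sbst\binom{\Omega}{\Gamma}$.
\end{proof}

\subsection{Selecting finite sets}
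The next theorem solves a problem from \cite{tautau}. As in \cite{GN,tautau},
we begin by deleting a point from the members of each cover.

\begin{thm}\label{choose}
$\binom{\Omega}{\Tau}=\sfin(\Omega,\Tau)$.
\end{thm}
\begin{proof}
Let $X\in\binom{\Omega}{\Tau}$ and $\cU_n\in\Omega$, $n\in\N$. Fix distinct points
$x_n\in X$. The sets $U\sm\{x_n\}$, for $n\in\N$ and $U\in\cU_n$, form an
$\omega$-cover. Hence there is a set $J$ of such pairs $(n,U)$ for which
$(U\sm\{x_n\})_{(n,U)\in J}$ is a $\tau$-sequence.

If some $x$ has $h(x)\as h(x_n)$ for all $n$, let $J'=h(x)$. Otherwise every
$h(x)$ almost contains some $h(x_n)$, and we let $J'$ be a pseudo-intersection of
the sets $h(x_n)$. In both cases the sequence restricted to $J'$ is a
$\tau$-sequence, and $J'\as h(x_n)$ for all $n$. Thus each
$\cF_n=\{U:(n,U)\in J'\}$ is finite. Restoring the deleted points changes each set
$h(x)\cap J'$ only finitely, so $\bigcup_n\cF_n$ is a $\tau$-cover.
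The other inclusion is trivial.
\end{proof}

\begin{lem}\label{transversal}
Let $(W_i)_{i\in J}$ be a $\tau$-sequence on $X$, let $C\sbst X$, and let
$\pi:J\to A$ be onto. Assume that $W_i\cap C=V_{\pi(i)}$ for all $i$, where the
sets $V_a$, $a\in A$, are proper subsets of $C$. Assume also that there is no
infinite $A'\sbst A$ such that each point of $C$ is in $V_a$ for almost all
$a\in A'$.

Then, for any choice of $i_a\in\pi^{-1}(a)$, $a\in A$, every finite subset of $X$
is contained in some $W_{i_a}$.
\end{lem}
\begin{proof}
Each set $\pi[h(x)]$ is infinite. Indeed, given a finite $A_0\sbst A$, pick
$y_a\in C\sm V_a$ for $a\in A_0$. The set $h(x)\cap\bigcap_{a\in A_0}h(y_a)$ is
nonempty, and its image under $\pi$ avoids $A_0$.

Let $F\sbst X$ be finite and nonempty, and let $x\in F$ have $\as$-least $h(x)$.
There is $y\in C$ with $h(y)\as h(x)$, since otherwise $A'=\pi[h(x)]$ would
contradict our assumption. As $h(y)$ is a union of infinitely many fibers of
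$\pi$, it contains infinitely many $i_a$. Almost all of these satisfy
$F\sbst W_{i_a}$.
\end{proof}

\begin{thm}\label{roth}
The following inclusions hold:
\begin{enumerate}
\item $\binom{\Omega}{\Tau}\sbst\sone(\Omega,\Omega)$;
\item $\sfin(\Tau,\Tau)\sbst\sone(\Gamma,\Gamma)\cup\sone(\Tau,\Omega)
\sbst\sone(\Gamma,\Omega)$.
\end{enumerate}
\end{thm}
\begin{proof}
In (1) we may assume that $X\notin\binom{\Tau}{\Gamma}$, by (F1). In (2) we assume
that $X\notin\sone(\Gamma,\Gamma)$ and prove $\sone(\Tau,\Omega)$. Take sets $C_k$
as in Lemma \ref{split}. Every finite set avoids some $C_k$, and a sequence of
covers can be split into infinitely many sequences. It therefore suffices to fix
$C=C_k$, and to choose at most one member from each given cover so that every
finite subset of $X\sm C$ is contained in a chosen set.

(1) Let $\cU_n$, $n\in\N$, be $\omega$-covers of $X$. Let $(V_n)$ enumerate
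bijectively a $\tau$-cover of $C$ with no $\gamma$-subcover. The sets
$$W_{(n,U)}=V_n\cup(U\sm C)\qquad(n\in\N,\ U\in\cU_n)$$
form an $\omega$-cover of $X$, so some set $J$ of indices gives a $\tau$-sequence.
Apply Lemma \ref{transversal} with $\pi(n,U)=n$.

(2) Let $\{G_{j,n}:n\in\N\}$, $j\in\N$, be pairwise disjoint, bijectively
enumerated $\gamma$-covers of $C$ witnessing that $C\notin\sone(\Gamma,\Gamma)$.
Put $V_{j,n}=\bigcap_{i\le j}G_{i,n}$. We claim:
\begin{enumerate}
\item[($*$)] If $A'\sbst\N\times\N$ is infinite and contains only finitely many
pairs with each first coordinate, then some point of $C$ is outside $V_{j,n}$ for
infinitely many $(j,n)\in A'$.
\end{enumerate}
Otherwise, take $(j_l,n_l)\in A'$ with $j_0<j_1<\cdots$, and let $j_{-1}=-1$. The
sets $G_{i,n_l}$, $j_{l-1}<i\le j_l$, would be a selection forming a
$\gamma$-cover of $C$.

Index the given $\tau$-covers of $X$ as $\cU_{j,n}$, $j,n\in\N$. For each $j$,
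choose finite sets $\cF_{j,n}\sbst\cU_{j,n}$, pairwise disjoint as $n$ varies, with
$\bigcup_n\cF_{j,n}\in\Tau$. For fixed $j$, the sets
$$W_{(j,n,U)}=V_{j,n}\cup(U\sm C)\qquad(n\in\N,\ U\in\cF_{j,n})$$
form a $\tau$-cover of $X$, because each point of $C$ belongs to almost all of
them. Applying $\sfin(\Tau,\Tau)$ again, we get a set $J$ of indices, finitely
many for each $j$, which gives a $\tau$-sequence. By ($*$), Lemma
\ref{transversal} applies with $\pi(j,n,U)=(j,n)$.
\end{proof}

Sets satisfying $\sone(\Omega,\Omega)$ have strong measure zero. Thus Theorem
\ref{roth}(1) implies Theorem \ref{main}(4). Borel's Conjecture, that all strong
measure zero sets are countable, is consistent by Laver \cite{Laver}.

\subsection{Selecting finite unions}
Peng \cite{Peng} proved that $\ufin(\Op,\Gamma)$ implies $\sfin(\Gamma,\Omega)$.
The hypothesis can be weakened.

\begin{thm}\label{ufin}
$\ufin(\Op,\Tau)\sbst\sfin(\Gamma,\Omega)$.
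\end{thm}
\begin{proof}
Let $X\in\ufin(\Op,\Tau)$, and let $\{U_{j,m}:m\in\N\}$, $j\in\N$, be bijectively
enumerated open $\gamma$-covers. Put $U'_{n,m}=\bigcap_{j\le n}U_{j,m}$. By
induction on $k$, we find a set $A\sbst\N$, a $\tau$-sequence $(V_n)_{n\in A}$ of
open sets (possibly equal to $X$), and $g:A\to\N$ with $g(n)\ge n$, such that:
\begin{enumerate}
\item[($*_k$)] If $F\sbst X$ and $|F|=k$, then for almost all $n\in A$ with
$F\sbst V_n$ there is $m\in[n,g(n)]$ with $F\sbst U'_{n,m}$.
\end{enumerate}
For $k=0$ take $A=\N$, $V_n=X$ and $g(n)=n$. Given ($*_k$), put
$$W_{l,r}=\bigcup_{n\in A\cap[l,r]}
\Bigl(V_n\cap\bigcap_{m=n}^{g(n)}U'_{l,m}\Bigr).$$
For each $l$, these open sets increase with $r$ and their union is $X$. There are
an infinite $A'\sbst\N$ and numbers $r(l)$ such that $(W_{l,r(l)})_{l\in A'}$ is a
$\tau$-sequence of nonempty sets. This is trivial if for infinitely many $l$ some
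$W_{l,r}$ equals $X$, and otherwise it follows from $\ufin(\Op,\Tau)$. Let $g'(l)$
be the maximum of $g$ on $A\cap[l,r(l)]$.

Let $|F|=k+1$, and let $x\in F$ be least in the quasiordering given by
$(V_n)_{n\in A}$. Suppose that $l\in A'$ is large and $F\sbst W_{l,r(l)}$. Take
$n\in A\cap[l,r(l)]$ witnessing that $x\in W_{l,r(l)}$. As $n$ is large,
$F\sbst V_n$. By ($*_k$), there is $m\in[n,g(n)]$ with
$F\sm\{x\}\sbst U'_{n,m}\sbst U'_{l,m}$. Since $x\in U'_{l,m}$ as well, and
$m\in[l,g'(l)]$, we obtain ($*_{k+1}$).

Let $A_k$ and $g_k$ be the objects obtained at step $k$. From the $n$th cover,
select all $U_{n,m}$ such that $m\le g_k(n)$ for some $k\le n$ with $n\in A_k$.
A finite set is contained in infinitely many terms of any $\tau$-sequence, so the
selected sets form an $\omega$-cover.
\end{proof}

\section{A model in which $\sone(\Tau,\Gamma)$ is trivial}\label{forcing}

Miller \cite{Miller} showed that all $\gamma$-sets are countable in the Hechler
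model. Miller and Tsaban \cite{MT} showed that in the Laver model all sets
satisfying $\sone(\Gamma,\Gamma)$ have cardinality at most $\aleph_1$. We need a
model in which the latter conclusion holds and, in addition, every set of
cardinality $\aleph_1$ fails $\binom{\Tau}{\Gamma}$.

We use a Laver-type form of Dow's forcing, which produces $Q$-sets while
preserving towers \cite{Dow,Brendle}. Rank arguments for preserving towers and
hitting families are known \cite{BD,Dow,BH}, and part (a) of Lemmas \ref{onestep}
and \ref{iteration} is of this kind. The new ingredient is part (b), which
controls the large sets.

\subsection{The forcing}
Let $Z$ be the tree of finite binary sequences. For $x\in\Cantor$, let
$\hat x=\{x\rest i:i\in\N\}$ and $x^{[i]}=(x\rest i)\cat(1-x(i))$. The nodes
$x^{[i]}$, $i\in\N$, form an antichain. For $Y\sbst\Cantor$, let $\cI_Y$ be the
ideal on $Z$ generated by the finite sets and the sets $\hat y$, $y\in Y$. Sets
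outside $\cI_Y$ are \emph{positive}.

Every positive set has an infinite subset that is almost disjoint from all
members of $\cI_Y$. This is clear if the set contains an infinite antichain.
Otherwise it is covered by finitely many branches, and so has infinite
intersection with $\hat x$ for some $x\notin Y$.

A condition in $\bL_Y$ is a tree $T$ of finite sequences of elements of $Z$,
having a stem $s$, such that $\{z:t\cat z\notin T\}\in\cI_Y$ for all $t\in T$
extending $s$. The order is inclusion. The intersection of finitely many
conditions with stem $s$ is a condition with stem $s$, so $\bL_Y$ is
$\sigma$-centered.

Let $(z_i)_{i\in\N}$ be the generic sequence. By density, the function
$i\mapsto|z_i|$ dominates the ground model, and a ground model real $x$ belongs to
$Y$ exactly when $\hat x\cap\{z_i:i\in\N\}$ is finite. Thus $Y$ becomes a relative
$F_\sigma$ subset of the set of ground model reals.

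\subsection{Preservation}
Below, a \emph{model} is a countable elementary submodel of $H(\theta)$, for a
sufficiently large $\theta$, which contains the forcing under discussion and its
parameters.

\begin{definition}
Let $N$ be a model. A set $H\sbst\N$ is \emph{$N$-hitting} if $H\cap a$ is infinite
for every infinite $a\sbst\N$ in $N$. A set $B\sbst Z$ is \emph{$N$-good} if for
each $u\in N\cap\Cantor$, either $\hat u\cap B$ is infinite or
$\{i:u^{[i]}\in B\}$ is $N$-hitting.
\end{definition}

\begin{lem}\label{rank}
Let $H$ be $N$-hitting, and let $\dot\ell\in N$ be an $\bL_Y$-name for a natural
number. Assume that no condition with stem $s$ forces an upper bound on
$\dot\ell$. Then every condition $T$ with stem $s$ has an extension forcing
$\dot\ell\in H$.
\end{lem}
\begin{proof}
Say that $t$ \emph{favors} $m$ if no condition with stem $t$ forces
$\dot\ell\ne m$. It suffices to find $t\in T$, extending $s$, which favors an
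element of $H$. The set of numbers favored by $s$ belongs to $N$. If it is
infinite we are done, so assume that it is bounded by $k$.

Let $\rho(t)=0$ if $t$ favors a number greater than $k$. Otherwise let $\rho(t)$ be
the least $\alpha>0$, if any, for which $\{z:\rho(t\cat z)<\alpha\}$ is positive.
If $\rho(s)$ were undefined, there would be a condition with stem $s$ such that
$\rho$ is undefined at all of its nodes extending $s$. This condition would force
$\dot\ell\le k$, since the stem of a condition forcing $\dot\ell=m$ favors $m$.
Hence $\rho(s)$ is defined and nonzero.

Take $t\in T$ extending $s$ with least nonzero rank. Then $\rho(t)=1$, since
otherwise a positive set of successors of $t$ would have smaller nonzero rank. So
$A=\{z:\rho(t\cat z)=0\}$ is positive. For $z\in A$, let $m_z$ be the least number
greater than $k$ favored by $t\cat z$. As $t$ favors no number greater than $k$,
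each fiber of the map $z\mapsto m_z$ is in $\cI_Y$.

In $N$, choose an infinite $A'\sbst A$ almost disjoint from all members of
$\cI_Y$. Then $\{m_z:z\in A'\}$ is an infinite set in $N$, and $t\cat z\in T$ for
almost all $z\in A'$. Thus there is $z$ with $t\cat z\in T$ and $m_z\in H$.
\end{proof}

\begin{lem}\label{onestep}
Let $N$ be a model and let $G$ be $\bL_Y$-generic over $V$.
\begin{enumerate}
\item[(a)] Every $N$-hitting $H\in V$ is $N[G]$-hitting.
\item[(b)] If $B\in V$ is $N$-good and $x\in\Cantor\cap N[G]\sm V$, then
$\hat x\cap B$ is infinite.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Let $\dot a\in N$ name an infinite subset of $\N$, let $T$ have stem $s$, and
let $k\in\N$. Apply Lemma \ref{rank} to $H\sm k$ and a name for the least element
of $\dot a$ greater than the length of $z_{|s|}$.

(b) Suppose that $\dot x\in N$, and that $T$, with stem $s$, forces that
$\dot x\notin V$ and that no initial segment of $\dot x$ of length greater than
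$k$ is in $B$. Let $S$ be the set of all $z\in Z$ such that no condition with stem
$s$ forces $z\not\sbst\dot x$. Then $S\in N$ is a nonempty tree without terminal
nodes, and $B$ contains no node of $S$ of length greater than $k$. Let $u\in N$ be
a branch of $S$. As $B$ is $N$-good, $H=\{i\ge k:u^{[i]}\in B\}$ is $N$-hitting.

Let $\dot\ell\in N$ name the least $i$ with $\dot x(i)\ne u(i)$, or $0$ if there is
none. If a condition with stem $s$ forced $\dot\ell\le m$, its intersection with
$T$ would force $u\rest(m+1)\not\sbst\dot x$, although $u\rest(m+1)\in S$. So Lemma
\ref{rank} gives an extension of $T$ forcing $\dot\ell\in H$. It forces that
$\dot x\rest(\dot\ell+1)=u^{[\dot\ell]}\in B$, a contradiction.
\end{proof}

\begin{lem}\label{iteration}
Lemma \ref{onestep} remains true when $\bL_Y$ is replaced by a finite support
iteration $\bP_\delta$ of forcings of this form.
\end{lem}
\begin{proof}
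We use induction on $\delta$. The forcing is ccc, so $N[G]\cap V=N$. Hence (a) and
(b) together imply that $N$-good sets are $N[G]$-good. The successor step now
follows by applying Lemma \ref{onestep} in $V[G_\beta]$ to the model $N[G_\beta]$,
where $\delta=\beta+1$. If $\delta$ has uncountable cofinality, every real of
$N[G]$ lies in $N[G_\beta]$ for some $\beta\in N\cap\delta$.

Let $\delta$ have countable cofinality, and suppose that $p$ forces that a name in
$N$ is a counterexample. Choose $\beta\in N\cap\delta$ with $p\in\bP_\beta$, and
work in $V[G_\beta]$, where $p\in G_\beta$. Call a statement \emph{possible} if some
condition in $\bP_\delta/G_\beta$ forces it.

For (a), suppose that $p$ forces $\dot a\cap H\sbst k$, where $\dot a$ names an
infinite set. The set of possible elements of $\dot a$ is infinite, belongs to
$N[G_\beta]$, and meets $H$ only below $k$. This contradicts the induction
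hypothesis.

For (b), let $p$ force about $\dot x$ what $T$ forced in the previous proof. The
tree $S$ of possible initial segments of $\dot x$ is in $N[G_\beta]$, and
$S\cap B$ is finite. Let $u\in N[G_\beta]$ be a branch of $S$. By the induction
hypothesis, $u\in V$ and $\{i:u^{[i]}\in B\}$ is $N[G_\beta]$-hitting. Therefore
$\{i:u^{[i]}\in S\}$ is finite. For large $i$, a condition forcing
$u\rest i\sbst\dot x$ thus forces $\dot x=u\in V$, a contradiction.
\end{proof}

\subsection{The model}

\begin{thm}\label{model}
It is consistent, relative to ZFC, that the following hold together:
\begin{enumerate}
\item No set of reals of cardinality $\aleph_1$ satisfies $\binom{\Tau}{\Gamma}$.
\item Every set of reals satisfying $\sone(\Gamma,\Gamma)$ has cardinality at most
$\aleph_1$.
\end{enumerate}
In this model, every set of reals satisfying $\sone(\Tau,\Gamma)$ is countable.
\end{thm}
\begin{proof}
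Over a model $V$ of GCH, iterate forcings $\bL_Y$ with finite support for
$\omega_2$ steps. By the usual bookkeeping, arrange that every $Y\sbst\Cantor$ of
cardinality at most $\aleph_1$ in the final model $V[G]$ is used at cofinally many
stages. The intermediate models satisfy CH. In $V[G]$ we have $\fb=\fc=\aleph_2$,
and if $|X|=\aleph_1$, then every subset of $X$ is $F_\sigma$ in $X$.

(1) Using CH in $V$, construct a $\as$-decreasing sequence
$(a_\alpha)_{\alpha<\omega_1}$ in $\roth$ such that, for every countable
$\mathcal A\sbst\roth$, there is $\alpha$ with $a\sm a_\alpha$ infinite for all
$a\in\mathcal A$. For every model $N\in V$, some $\N\sm a_\alpha$ is then
$N$-hitting. By Lemma \ref{iteration}(a), the sequence has no pseudo-intersection
in $V[G]$.

In $V[G]$, let $X=\{x_\alpha:\alpha<\omega_1\}$ be enumerated bijectively. For each
$n$, write $\{x_\alpha:n\in a_\alpha\}$ and its complement in $X$ as increasing
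unions of relatively closed sets, $\bigcup_kA_{n,k}$ and $\bigcup_kA'_{n,k}$. Choose
clopen subsets $C_{n,k}$ of $X$ containing $A_{n,k}$ and disjoint from $A'_{n,k}$.
As $\aleph_1<\fb$, there is $g\in\NN$ such that each $x\in X$ is in
$A_{n,g(n)}\cup A'_{n,g(n)}$ for almost all $n$. Then
$$\{n:x_\alpha\in C_{n,g(n)}\}=^*a_\alpha\qquad(\alpha<\omega_1).$$
Since the sets $a_\alpha$ have no pseudo-intersection, only finitely many sets
$C_{n,g(n)}$ equal $X$, and the others form a $\tau$-cover with no
$\gamma$-subcover.

(2) Let $X\in\sone(\Gamma,\Gamma)$. We claim that for every countable family
$\mathcal A$ of infinite antichains in $Z$ there is $B\sbst Z$ such that:
\begin{enumerate}
\item[($*$)] $B\cap A$ is infinite for all $A\in\mathcal A$, and $B\cap\hat x$ is
finite for all $x\in X$.
\end{enumerate}
Choose pairwise disjoint infinite antichains $A_n$ such that each member of
$\mathcal A$ contains infinitely many of them. Put
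$U_z=\{x\in X:z\not\sbst x\}$. If $U_z=X$ for some $z\in A_n$, let $b_n$ be such a
$z$. For the other $n$, the families $\{U_z:z\in A_n\}$ are $\gamma$-covers of $X$.
Shrink them to be pairwise disjoint, and use $\sone(\Gamma,\Gamma)$ to choose
$b_n\in A_n$ so that each point is outside only finitely many $U_{b_n}$. (If there
are only finitely many such $n$, choose arbitrarily.) Then $B=\{b_n:n\in\N\}$
satisfies ($*$).

Each intermediate model has $\aleph_1$ reals, and no reals are added at stages of
uncountable cofinality. By closing off, we find $\beta<\omega_2$ of cofinality
$\omega_1$ such that for every such countable family $\mathcal A$ in
$W=V[G_\beta]$, some $B\in W$ satisfies ($*$). The model $V[G]$ is an extension of
$W$ by an iteration as in Lemma \ref{iteration}.

Suppose that $x\in X\sm W$. In $W$, take a model $N$ containing a name for $x$.
Take $B\in W$ satisfying ($*$) for the family of all infinite antichains in $N$.
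This family includes $\{u^{[i]}:i\in a\}$ for all $u\in N\cap\Cantor$ and
$a\in N\cap\roth$, so $B$ is $N$-good. By Lemma \ref{iteration}(b), $\hat x\cap B$
is infinite, contradicting ($*$). Thus $X\sbst W$, and $|X|\le\aleph_1$.

The last assertion follows from (F1).
\end{proof}

\section{Special elements}\label{special}

\subsection{Sierpi\'nski sets}
A \emph{Sierpi\'nski set} is an uncountable subset of $\Cantor$ that meets each
null set in a countable set. It is asked in \cite{tautau} whether such a set can
satisfy $\binom{\Tau}{\Gamma}$.

\begin{lem}\label{fubini}
Let $S$ be a Sierpi\'nski set such that $S\times S$ meets every Borel subset of
$\Cantor\times\Cantor$ of positive measure. Then $S$ satisfies $\sone(\BT,\BG)$.
\end{lem}
\begin{proof}
By (F1) and (F3), it suffices to prove $\binom{\BT}{\BG}$. Extend the members of a
Borel $\tau$-cover of $S$ to Borel subsets of $\Cantor$, and write $x\preceq y$ if
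$h(x)\as h(y)$. The set of incomparable pairs is Borel and misses $S\times S$, so it
is null.

Choose a countable $A\sbst S$ for which
$R=\{y:(\forall x\in A)\ x\not\preceq y\}$ has the least possible measure. Suppose
that $R$ is not null. By symmetry, the set of pairs $(x,y)\in R\times R$ with
$x\preceq y$ has positive measure. By Fubini's Theorem, for a positive measure
Borel set of points $x$, the set $\{y\in R:x\preceq y\}$ has positive measure. One
such $x$ is in $S$, and adding it to $A$ decreases the measure of $R$, a
contradiction.

Thus $A\cup(S\cap R)$ is a countable coinitial subset of $(S,\preceq)$. It follows
that the sets $h(x)$, $x\in S$, have a pseudo-intersection.
\end{proof}

\begin{thm}\label{sier}
Every Sierpi\'nski set is contained in a Sierpi\'nski set satisfying
$\sone(\BT,\BG)$.
\end{thm}
\begin{proof}
Let $S$ be a Sierpi\'nski set, and let $\tilde S$ be its image under a measure
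preserving homeomorphism of $\Cantor$ onto its square. Each of the two projections
of $\tilde S$ meets every null set in a countable set. Let $S'$ be the closure under
finite modifications of the union of $S$ and these projections. Then $S'$ is a
Sierpi\'nski set.

If $P$ is a Borel subset of the square of positive measure, then its closure under
finite modifications has measure one, and so meets $\tilde S$. Hence $P$ meets
$S'\times S'$, and Lemma \ref{fubini} applies.
\end{proof}

Sierpi\'nski sets are not null, so they do not satisfy $\sone(\Op,\Op)$. This proves
Theorem \ref{main}(1). Adding pairs with prescribed differences, as in \cite{coc2},
gives more.

\begin{thm}[CH]\label{sier2}
There is a Sierpi\'nski set $X$ satisfying $\sone(\BT,\BG)$ such that $X^2$ does
not satisfy $\sfin(\Op,\Op)$. In particular, $X$ satisfies neither
$\sone(\Op,\Op)$ nor $\sfin(\Omega,\Omega)$.
\end{thm}
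\begin{proof}
Enumerate the Borel null sets $N_\alpha$, the Borel subsets $P_\alpha$ of the
square of positive measure, and the sets $d_\alpha\in\roth$, for
$\alpha<\omega_1$. At stage $\alpha$, choose $(a,a')\in P_\alpha$,
$(b,b')\in P_\alpha$ and $c\in\Cantor$. Put $a,a',c$ into $S_0$, and put
$b,b',c\triangle d_\alpha$ into $S_1$. We require that these six points avoid
$\bigcup_{\beta\le\alpha}N_\beta$, and that no two points chosen so far are almost
equal. Almost every choice meets these requirements.

By Lemma \ref{fubini}, $S_0$ and $S_1$ satisfy $\sone(\BT,\BG)$. By (F1) and (F2),
so does the Sierpi\'nski set $X=\{i\cat x:i\in\{0,1\},\ x\in S_i\}$. The space
$X^2$ has a clopen copy of $S_0\times S_1$, which the continuous map
$(x,y)\mapsto x\triangle y$ sends onto $\roth$, a copy of $\NN$. So $X^2$ does not
satisfy $\sfin(\Op,\Op)$. All finite powers of a set satisfying
$\sfin(\Omega,\Omega)$ satisfy $\sfin(\Op,\Op)$ \cite{coc2}.
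\end{proof}

\subsection{A tower satisfying $\binom{\BO}{\BT}$}
The recursion below is modeled on the constructions of $\gamma$-sets in \cite{GM}.
There, later points belong to almost all selected sets. Here they may be missed
infinitely often, and Ramsey theory is used to control where this happens.

For nonempty finite subsets of $\N$, write $t<t'$ if $\max t<\min t'$. A
\emph{block sequence} is a sequence $B=(b_0<b_1<\cdots)$ of such sets, and $\FU(B)$
is the set of nonempty finite unions of its blocks. Write $C\le B$ (respectively,
$C\le^*B$) if all (respectively, almost all) blocks of $C$ are in $\FU(B)$.

Put $m^B_0=0$ and $m^B_i=\max b_{i-1}+1$. For $s\sbst m_i^B$, let
$$[s,i]_B=\Bigl\{s\cup\bigcup_{k\in a}b_k: a\sbst\N\sm i\text{ is infinite}\Bigr\}.$$
Let $[B]$ be the union of all sets $[s,i]_B$, and let
$Q(B)=\{x:x=^*\bigcup_ib_i\}$. If $C\le^*B$, then $Q(C)\sbst[C]\sbst[B]$.

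We use two partition theorems.
\begin{itemize}
\item \emph{Galvin--Prikry} \cite{GP}: For every Borel $W\sbst\roth$, every
infinite set has an infinite subset whose infinite subsets are all in $W$ or all
outside $W$.
\item \emph{Milliken--Taylor} \cite{Milliken,Taylor}: For every finite coloring of
the pairs $t<t'$ from $\FU(B)$, there is $C\le B$ such that all pairs $t<t'$ from
$\FU(C)$ have the same color.
\end{itemize}

\begin{lem}\label{decide}
Let $W_n\sbst\roth$, $n\in\N$, be Borel, and let $B$ be a block sequence. There is
$C\le B$ such that, whenever $n\le i$ and $s\sbst m^C_i$, the set $[s,i]_C$ is
contained in $W_n$ or disjoint from $W_n$.
\end{lem}
\begin{proof}
Suppose that $c_0,\dots,c_{i-1}$ and an infinite reservoir of later blocks of $B$
have been chosen. Apply the Galvin--Prikry Theorem once for each $n\le i$ and
$s\sbst m_i^C$. This shrinks the reservoir so that, for infinite unions $x$ of its
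blocks, the truth of $s\cup x\in W_n$ does not depend on $x$. Let $c_i$ be the first
block of the new reservoir, and remove it from the reservoir.
\end{proof}

\begin{lem}\label{canon}
Let $(W_n)$ and $C$ be as in Lemma \ref{decide}. Assume that
$Q(C)\sbst Y\sbst\roth$, $|Y|<\fp$, and each finite subset of $Y$ is contained in
$W_n$ for infinitely many $n$. Then there are $D=(d_j)\le C$ and a subsequence
$(U_j)$ of $(W_n)$ such that:
\begin{enumerate}
\item Each $y\in Y$ is in almost all $U_j$.
\item For each $x\in[D]$, the set $\{j:x\in U_j\}$ is cofinite or almost equal to
$\{j:d_j\sbst x\}$.
\end{enumerate}
\end{lem}
\begin{proof}
As $|Y|<\fp$, there is an infinite $P\sbst\N$ such that each $y\in Y$ is in $W_n$ for
almost all $n\in P$. Recursively choose $0=i_0<i_1<\cdots$ and $n_0<n_1<\cdots$ in
$P$, so that $n_r\le i_{r+1}$ and $V_r=W_{n_r}$ contains the finitely many points
$$s\cup\bigcup_{k\ge i_r}c_k\in Q(C)\qquad(s\sbst m^C_{i_r}).$$
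Let $e_r=\bigcup\{c_k:i_r\le k<i_{r+1}\}$ and $E=(e_r)$. For a finite set $s$, put
$\chi(s,r)=1$ if $s\cup\bigcup_{k>r}e_k\in V_r$, and $\chi(s,r)=0$ otherwise. Lemma
\ref{decide}, with $i=i_{r+1}$, shows that for $x\in[s,r]_E$,
\begin{equation}\label{member}
x\in V_r\quad\Longleftrightarrow\quad e_r\sbst x\ \text{ or }\ \chi(s,r)=1.
\end{equation}

For $t\in\FU(E)$, let $r(t)$ be the least $r$ with $e_r\sbst t$. For each finite
$s$, color the pairs $t<t'$ from $\FU(E)$ by
$$\chi_s(t,t')=\chi(s\cup t,r(t')).$$
There is $D\le E$ such that, for all $i$ and $s\sbst m^D_i$, the coloring $\chi_s$
is constant on the pairs from $\FU(d_i,d_{i+1},\dots)$. To construct it, proceed as
in Lemma \ref{decide}: at step $i$, apply the Milliken--Taylor Theorem to the
current reservoir once for each $s\sbst m_i^D$, and let $d_i$ be the first block of
the result.

Put $U_j=V_{r(d_j)}$. Then (1) is clear. Let $x\in[s,i]_D$. For all large $j$, the
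set $t=\bigcup\{d_k:i\le k<j,\ d_k\sbst x\}$ is nonempty, and
$x\in[s\cup t,r(d_j)]_E$. Also, $e_{r(d_j)}\sbst x$ exactly when $d_j\sbst x$. By
\eqref{member}, $x\in U_j$ exactly when $d_j\sbst x$ or $\chi_s(t,d_j)=1$. The last
condition does not depend on $j$, which proves (2).
\end{proof}

\begin{thm}[$\fp=\fc$]\label{tower}
There is a set $X\sbst\roth$, linearly quasiordered by $\as$, which satisfies
$\binom{\BO}{\BT}$ but not $\ufin(\Op,\Gamma)$.
\end{thm}
\begin{proof}
A $\le^*$-decreasing family of fewer than $\fp$ block sequences $B$ has a
$\le^*$-lower bound. Indeed, the sets $\{t\in\FU(B):\min t>k\}$, for $B$ in the
family and $k\in\N$, are centered, and any pseudo-intersection of them contains a
block sequence.

Enumerate $\NN$ as $(f_\alpha)_{\alpha<\fc}$, and enumerate all sequences of Borel
subsets of $\roth$ as $(W^\alpha_n)_{n\in\N}$, $\alpha<\fc$. At stage $\alpha$,
choose $B_\alpha$ with $B_\alpha\le^*D_\beta$ for all $\beta<\alpha$. By omitting
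blocks, ensure that the increasing enumeration of $\bigcup B_\alpha$ is not
dominated by $f_\alpha$. Take $C_\alpha\le B_\alpha$ from Lemma \ref{decide} for
$(W^\alpha_n)$, and put
$$Y_\alpha=\bigcup_{\beta\le\alpha}\bigl(Q(B_\beta)\cup Q(C_\beta)\bigr).$$
If Lemma \ref{canon} applies to $(W^\alpha_n)$, $C_\alpha$ and $Y_\alpha$, let
$D_\alpha$ be the block sequence it provides. Otherwise let $D_\alpha=C_\alpha$.

The set $X=\bigcup_\alpha Y_\alpha$ is linearly quasiordered by $\as$. Its
enumeration functions are unbounded, so $X\notin\ufin(\Op,\Gamma)$ by (F3).

Any Borel $\omega$-cover of $X$ is enumerated by $(W^\alpha_n\cap X)_{n\in\N}$ for
some $\alpha$. Lemma \ref{canon} was then applied at stage $\alpha$; let $(U_j)$ be
the resulting subsequence. As $X\sm Y_\alpha\sbst[D_\alpha]$, for each $x\in X$
either $h(x)=\{j:x\in U_j\}$ is cofinite, or $x\in[D_\alpha]$ and
$h(x)=^*\{j:d_j\sbst x\}$. The latter sets are infinite, and their dependence on $x$
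preserves $\as$. Thus $(U_j\cap X)$ is a $\tau$-sequence.
\end{proof}

This completes the proof of Theorem \ref{main}.

\subsection{A set with bounded Borel images}
The classification requires one more example.

\begin{thm}[CH]\label{bounded}
There is a set of reals satisfying $\sone(\BG,\BG)$ but not $\sfin(\Tau,\Omega)$.
\end{thm}

Let $K$ be the compact space of all $x\in P(\N)^\N$ such that, for each $m$, the
truth of $m\in x(n)$ is the same for all $n\ge m$. For a finite interval $I$, let
$x\rest I=(x(n)\cap I)_{n\in\N}$ and $K_I=\{x\rest I:x\in K\}$. Each $K_I$ is finite,
and $K$ is the product of the sets $K_I$ over any partition of $\N$ into finite
intervals.

Let $G_k$ be the finite group of all $u\in\Cantor$ that are constant on
$[k,\infty)$, with addition modulo $2$. Let $T_k$ be the set of sequences of
elements of $G_k$ of length at most $k$.

\begin{definition}
A \emph{$k$-system} on $I$ is a family $(z_\sigma)_{\sigma\in T_k}$ of elements of
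$K_I$, called its \emph{nodes}, such that for all $n$:
\begin{enumerate}
\item If $\sigma\sbst\rho$, then $\emptyset\ne z_\rho(n)\sbst z_\sigma(n)$.
\item The sets $z_{\sigma\cat u}(n)$ and $z_{\sigma\cat v}(n)$ are equal if
$u(n)=v(n)$, and disjoint otherwise.
\end{enumerate}
The map $\sigma\mapsto z_\sigma$ is then injective, and we call $|\sigma|$ the
\emph{level} of $z_\sigma$.
\end{definition}

There is a $k$-system on $I$ whenever $|I|=2^k$ and $\min I\ge k$: identify $I$ with
$\{0,1\}^k$, and let $z_\sigma(n)=\{w:(\forall i<|\sigma|)\ w(i)=\sigma(i)(n)\}$.
Concatenating $k$-systems on adjacent intervals, node by node, gives a $k$-system.
We also need the following homogeneity property.
\begin{enumerate}
\item[(H)] Let $z_\rho$ be a node of a $k'$-system, where $k\le|\rho|\le k'-k$, and
let $\sigma\in T_k$. There is a $k$-system whose $\sigma$th node is $z_\rho$, and
whose nodes are nodes of the given system with levels within $k$ of $|\rho|$.
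\end{enumerate}
To see this, write $\rho=\rho_0\cat\rho_1$ with $|\rho_1|=|\sigma|$. Put
$c_i=\rho_1(i)+\sigma(i)$ for $i<|\sigma|$, and $c_i=0$ otherwise. Assign to
$\eta\in T_k$ the node with index $\rho_0\cat(\eta(i)+c_i)_{i<|\eta|}$.

A \emph{condition} $p$ consists of consecutive finite intervals $I_0,I_1,\dots$ and
a $k_j$-system $(z^j_\sigma)$ on each $I_j$, where $1\le k_j\to\infty$. Let $[p]$ be
the set of all $x\in K$ such that $x\rest I_j$ is a node for almost all $j$. Write
$q\le p$ if almost every interval of $q$ is a union of intervals of $p$, with each of
its nodes a concatenation of nodes of $p$. In this case $[q]\sbst[p]$.

Every decreasing sequence $(p_i)_{i\in\N}$ has a lower bound. Indeed, use the
intervals and systems of $p_i$ on $[m_i,m_{i+1})$, where $m_i$ is the left endpoint
of an interval of $p_i$. Choose the $m_i$ increasing, and so large that beyond $m_i$
all systems of $p_i$ have height at least $i$ and there are no exceptions to
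$p_i\le p_0,\dots,p_{i-1}$.

\begin{lem}\label{bound}
For each condition $p$ and each Borel function $\Psi:K\to\NN$, there is $q\le p$
such that $\Psi$ is bounded on $[q]$.
\end{lem}
\begin{proof}
The \emph{deviation} of the node $z^j_\sigma$ is $\bigl||\sigma|/k_j-1/2\bigr|$. Let
$\ell_j(x)$ be the deviation of $x\rest I_j$ if this is a node, and $1$ otherwise.
Let $P=\{x\in K:\ell_j(x)\to0\}$. The map $x\mapsto(x,(\ell_j(x))_j)$ identifies $P$
with a closed subset of $K\times c_0$, and we give $P$ the resulting Polish
topology. As $\Psi$ is Borel on $P$, there are dense open sets
$O_1\supseteq O_2\supseteq\cdots$ in $P$ such that $\Psi$ is continuous on
$\bigcap_kO_k$. It suffices to make $[q]$ a $\sigma$-compact subset of this
intersection.

For $t\in K_{[0,\min I_j)}$ and $\eps>0$, let
$$N(t,j,\eps)=\{x\in P:x\text{ extends }t,\text{ and }\ell_i(x)<\eps
\text{ for all }i\ge j\}.$$
This set is open, and it is nonempty if $\eps k_i\ge1$ for all $i\ge j$. Every
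neighborhood of a point $x\in P$ contains $N(x\rest[0,\min I_j),j,\eps)$ for all
small $\eps$ and all $j$ that are large enough in terms of $\eps$.

We treat the pairs $(k,\sigma)$, with $k\ge1$ and $\sigma\in T_k$, one at a time in
order of increasing $k$. At the start of the step for $(k,\sigma)$ we have an index
$j$ and a tolerance $\eps\le1/4$, with $\eps k_i>2k$ for all $i\ge j$. (For the first
step, take $\eps=1/4$ and $j$ large.)

Start with tolerance $\eps/2$, and use the density of $O_k$ successively for each of
the finitely many $t\in K_{[0,\min I_j)}$, each time extending the list of nodes found
so far. We obtain $j'>j$, $\eps'\le\eps/2$, and nodes $w_i$ on $I_i$, $j\le i<j'$, of
deviation less than $\eps/2$, such that
\begin{equation}\label{inside}
N(t\cat w_j\cat\cdots\cat w_{j'-1},j',\eps')\sbst O_k\quad\text{for all }t,
\end{equation}
and $\eps'k_i>2(k+1)$ for all $i\ge j'$. By (H), we can place on each $I_i$,
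$j\le i<j'$, a $k$-system whose $\sigma$th node is $w_i$ and whose nodes are nodes of
$p$ of deviation less than $\eps/2+k/k_i<\eps$. The next step starts with $j'$ and
$\eps'$.

Let $J_k$ be the union of the intervals used in the steps $(k,\sigma)$,
$\sigma\in T_k$, and equip it with the concatenated $k$-system. This defines $q\le p$.
The tolerances decrease to $0$. Hence, for each $r$, the set of all $x$ such that
$x\rest J_k$ is a node for every $k\ge r$ is a compact subset of $P$. If $x$ is in this
set and $k\ge r$, then $x\rest J_k$ is the $\sigma$th node for some $\sigma\in T_k$,
and \eqref{inside} for the step $(k,\sigma)$ gives $x\in O_k$. Thus $[q]$ is a
$\sigma$-compact subset of $\bigcap_kO_k$.
\end{proof}

\begin{lem}\label{pair}
For each condition $p$ and each $f\in\NN$, there are $x,y\in[p]$ and $q\le p$ such
that, for all $n$:
\begin{enumerate}
\item $x(n)=^*y(n)$ and $x(n)\cap y(n)\cap f(n)=\emptyset$;
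\item $z(n)\as x(n)$ for all $z\in[q]$.
\end{enumerate}
\end{lem}
\begin{proof}
We may assume that all $k_j\ge2$. Let $n_j\le k_j$ be maximal such that
$f(n)\le\min I_j$ for all $n<n_j$. Then $n_j\to\infty$. Let $u_j\in G_{k_j}$ be the
characteristic function of $[n_j,\infty)$. Let $x$ and $y$ be empty below $I_0$, and
put $x\rest I_j=z^j_{\langle0\rangle}$ and $y\rest I_j=z^j_{\langle u_j\rangle}$.

On $I_j$, the sets $x(n)$ and $y(n)$ are equal if $n<n_j$, and disjoint otherwise. If
$I_j$ meets $f(n)$, then $n\ge n_j$. This gives (1). For (2), let $q$ have the system
$(z^j_{\langle0\rangle\cat\eta})_{\eta\in T_{k_j-1}}$ on $I_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bounded}]
Enumerate the Borel functions $\Psi_\alpha:K\to\NN$ and the elements
$f_\alpha\in\NN$, $\alpha<\omega_1$. At stage $\alpha$, take a lower bound of all
earlier conditions, and use Lemma \ref{bound} to extend it to $p_\alpha$ with
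$\Psi_\alpha$ bounded on $[p_\alpha]$. Apply Lemma \ref{pair} to $p_\alpha$ and
$f_\alpha$, obtaining $x_\alpha$, $y_\alpha$ and $q_\alpha$. Let
$X=\{x_\alpha,y_\alpha:\alpha<\omega_1\}$.

Every Borel function from $X$ to $\NN$ extends to some $\Psi_\alpha$, and
$X\sm[p_\alpha]$ is countable. So $X$ satisfies $\sone(\BG,\BG)$, by (F3).

For each $n$, the sets $x(n)$, $x\in X$, are infinite and linearly quasiordered by
$\as$. The clopen sets $U_{n,m}=\{x\in X:m\in x(n)\}$ are proper subsets of $X$, by
Lemma \ref{pair}(1). Thus each $\{U_{n,m}:m\in\N\}$ is a $\tau$-cover. Any choice of
finite subsets of these covers is contained in $\{U_{n,m}:n\in\N,\ m<f_\alpha(n)\}$
for some $\alpha$, and no member of this family contains both $x_\alpha$ and
$y_\alpha$.
\end{proof}

\section{The diagram}\label{diagram}

\subsection{Settled implications}
We number the $22$ properties as in \cite{MST}. Theorem \ref{collapse} identifies
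numbers $1$, $5$ and $9$ with $0$, $4$ and $8$. The other $19$ properties appear in
Table \ref{table}. The implications in its third column are those of \cite{tautau},
together with $16\to10$, $14\to2$ and $19\to13$ from Theorems \ref{roth} and
\ref{ufin}. The letters in its last column refer to the following examples, each of
which consistently exists.
\begin{enumerate}
\item[(a)] A set satisfying $\sone(\BT,\BG)$ but neither $\sone(\Op,\Op)$ nor
$\sfin(\Omega,\Omega)$ (Theorem \ref{sier2}).
\item[(b)] A set satisfying $\sfin(\BO,\BT)$ but not $\ufin(\Op,\Gamma)$ (Theorems
\ref{tower} and \ref{choose}).
\item[(c)] A set satisfying $\sone(\BG,\BG)$ but not $\sfin(\Tau,\Omega)$ (Theorem
\ref{bounded}).
\item[(d)] A set of cardinality less than $\min\{\fs,\fb\}$ not satisfying
$\sone(\Tau,\Op)$. It satisfies $\sone(\BG,\BG)$, $\sfin(\BT,\BT)$ and
$\sfin(\BO,\BO)$ \cite{MST,CBC}.
\item[(e)] A set satisfying $\sone(\BO,\BO)$ but not $\ufin(\Op,\Tau)$ \cite{tautau}.
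\item[(f)] A Luzin set, which satisfies $\sone(\B,\B)$, not satisfying
$\ufin(\Op,\Omega)$ \cite{coc2,CBC}.
\item[(g)] If $\fb<\fs$, which is consistent \cite{Shelah}, a set of cardinality $\fb$
satisfying $\ufin(\B,\BT)$ but not $\sfin(\Gamma,\Tau)$ \cite{tautau,MST}.
\item[(h)] The Cantor space, which satisfies $\ufin(\Op,\Gamma)$ and
$\sfin(\Omega,\Omega)$ but neither $\sone(\Gamma,\Op)$ nor $\sfin(\Gamma,\Tau)$
\cite{coc2,tautau}.
\item[(i)] A set satisfying $\ufin(\Op,\Omega)$ but not $\sfin(\Gamma,\Omega)$
\cite{Peng}.
\end{enumerate}

\begin{table}[ht]
\small
\begin{tabular}{rlll}
 & Property & Implies & Does not imply\\ \hline
0 & $\sone(\Gamma,\Gamma)$ & 2, 12, 18 & 7(d), 15(c)\\
2 & $\sone(\Gamma,\Omega)$ & 3, 13 & 7(d), 15(c), 19(e)\\
3 & $\sone(\Gamma,\Op)$ & 21 & 7(d), 20(f)\\
4 & $\sone(\Tau,\Gamma)$ & 0, 6, 14 & 11(a), 17(a)\\
6 & $\sone(\Tau,\Omega)$ & 2, 7, 15 & 11(a), 17(a), 19(e)\\
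7 & $\sone(\Tau,\Op)$ & 3 & 11(a), 20(f)\\
8 & $\sone(\Omega,\Gamma)$ & 4, 16 & \\
10 & $\sone(\Omega,\Omega)$ & 6, 11, 17 & 19(e)\\
11 & $\sone(\Op,\Op)$ & 7 & 20(f)\\
12 & $\sfin(\Gamma,\Tau)$ & 19 & 7(d), 15(c), 18(b)\\
13 & $\sfin(\Gamma,\Omega)$ & 20 & 3(h), 15(c), 19(e)\\
14 & $\sfin(\Tau,\Tau)$ & 2, 12, 15 & 7(d), 17(a), 18(b)\\
15 & $\sfin(\Tau,\Omega)$ & 13 & 3(h), 17(a), 19(e)\\
16 & $\sfin(\Omega,\Tau)$ & 10, 14 & 18(b)\\
17 & $\sfin(\Omega,\Omega)$ & 15 & 3(h), 19(e)\\
18 & $\ufin(\Op,\Gamma)$ & 19 & 3(h), 12(h), 15(c)\\
19 & $\ufin(\Op,\Tau)$ & 13 & 3(h), 12(g), 15(c), 18(b)\\
20 & $\ufin(\Op,\Omega)$ & 21 & 3(h), 13(i)\\
21 & $\sfin(\Op,\Op)$ & & 3(h), 20(f)
\end{tabular}
\medskip
\caption{The properties for open covers}\label{table}
\end{table}

\begin{thm}\label{classification}
\mbox{}
\begin{enumerate}
\item For open covers, the implications provable in ZFC are the compositions of those
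in Table \ref{table}, with the possible addition of $12\to2$ or $12\to3$.
\item For Borel covers, the implications provable in ZFC are exactly the compositions
of those in Table \ref{table} and the equivalences $0=18$, $2=13=20$ and $3=21$ of
\cite{CBC}.
\end{enumerate}
\end{thm}
\begin{proof}
(1) Fix a row of the table, and a property that is not obtained from it by composing
the listed implications. Apart from properties $2$ and $3$ in row $12$, inspection
shows that this property is, or implies, one in the last column of the row. The
indicated example has the property of the row and fails the one in the last column.

(2) Delete rows $13$, $18$, $20$ and $21$, which are now redundant. Properties $12$,
$15$, $17$ and $19$ now imply $2$ and $3$. Replace the entry 3(h) by 7(d) in rows
$15$, $17$ and $19$. The argument of (1) then applies without exceptions, and uses
only examples (a)--(g). Each of these has the required Borel property and fails even
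the open version of the other one.
\end{proof}

Preservation under finite powers was left open in \cite{tautau} for seven properties.
It is now decided for all of them.

\begin{cor}
$\sone(\Omega,\Tau)$ is preserved by finite powers. Under CH, none of
$\sfin(\Omega,\Tau)$, $\sone(\Tau,\Gamma)$, $\sone(\Tau,\Tau)$, $\sone(\Tau,\Omega)$,
$\sfin(\Tau,\Tau)$ and $\sfin(\Tau,\Omega)$ is.
\end{cor}
\begin{proof}
The $\gamma$-property is preserved by finite powers \cite{coc2}, so the first
assertion follows from Theorem \ref{collapse}. If $X^2$ satisfies
$\sfin(\Gamma,\Tau)$, then $X$ satisfies $\ufin(\Op,\Gamma)$ \cite{MST}. Hence the
square of example (b) does not satisfy $\sfin(\Omega,\Tau)$. Theorem \ref{sier2}
handles the other five properties.
\end{proof}

\subsection{Unsettled implications}
The second selection in the proof of Theorem \ref{roth}(2) is made from
$\tau$-covers, even when the original covers are $\gamma$-covers. We were not able to
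avoid this, or to construct a counterexample, so two implications remain undecided.

\begin{prob}\label{last}
Does $\sfin(\Gamma,\Tau)$ imply $\sone(\Gamma,\Omega)$? Does it imply
$\sone(\Gamma,\Op)$?
\end{prob}

\end{document}
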